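\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue,linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\EX}{\mathbf{EX}}
\newcommand{\EXsh}{\mathbf{EX}^{\mathrm{sh}}}
\newcommand{\Exit}{\mathbf{E}\mathrm{xit}}
\newcommand{\Cinfty}{\mathbf{C}\mathrm{at}_\infty}
\newcommand{\Str}{\mathbf{S}\mathrm{tr}}
\newcommand{\LS}{\mathbf{LS}}
\newcommand{\LG}{\mathbf{LG}}
\newcommand{\LM}{\mathbf{LM}\mathrm{fld}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sing}{Sing}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
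\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title{Linked spaces and exit paths in arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tetik attached an explicit exit path quasi-category (EPC) to a span of spaces whose legs are a fibration and a cofibration, and showed that strict maps of such spans compute functors between EPCs. We extend the construction to linked spaces of arbitrary depth and prove that it becomes an equivalence onto the $\infty$-category of all small $\infty$-categories. Over any poset it is an equivalence onto the stratified homotopy types over that poset. The EPC of a conically smooth space of any depth is recovered from its unzip. For linked smooth manifolds we prove fully-faithfulness in arbitrary depth and determine the essential image: strata and local links must have countable, finite-dimensional homotopy types, and there is no further condition.
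\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stratified space can be taken apart into strata and links. One would like to do its homotopy theory on these pieces, using only ordinary maps between ordinary spaces. When there are two strata, the pieces form a span $M\xleftarrow{\pi}L\xrightarrow{\iota}N$, which Tetik \cite{Tet} calls a \emph{linked space} if $\pi$ is a fibration and $\iota$ is a cofibration. The main theorem of \cite{Tet} says that an explicit exit path quasi-category (EPC) construction embeds linked spaces of depth $1$, with strictly commuting maps, fully faithfully into $\Cinfty$. Higher depth is left open there.

This paper treats every depth and identifies the essential image, both for spaces and for smooth manifolds. The input is as follows. A \emph{linked system} over a poset $P$ consists of spaces $M_p$ for $p\in P$, together with closed subspaces $L_{pq}\subset M_q$ and maps $\pi_{pq}\colon L_{pq}\to M_p$ for $p<q$, such that:
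\begin{enumerate}
\item[(L1)] if $p<q<r$, then $L_{pr}\cap L_{qr}=\pi_{qr}^{-1}(L_{pq})$, and $\pi_{pr}=\pi_{pq}\pi_{qr}$ on this set;
\item[(L2)] if $p,q<r$ are incomparable, then $L_{pr}\cap L_{qr}=\emptyset$;
\item[(L3)] every point lies in only finitely many links.
\end{enumerate}
The same definition applies to simplicial sets and simplicial subsets. The conditions are modelled on Mather's control data \cite{Mat} and on the iterated fibration structures of \cite{ALMP}.

Put $\pi_{pq}(y)<y$ for $y\in L_{pq}$. The three conditions say that this orders $\coprod_pM_p$ as a \emph{forest}: the elements below any point form a finite chain. In this form the notion does not mention $P$. We define linked spaces as suitable ordered spaces (Definition \ref{def:LS}) and their maps as order-preserving maps. A linked system of Kan complexes qualifies, over any poset, as soon as the $\pi_{pq}$ are Kan fibrations. If each $P_{\le r}$ is finite, a linked system of spaces of CW homotopy type qualifies as soon as each of its spans is a linked space in Tetik's sense.

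\subsection{Main results}

We first recall the closest earlier work. Write $\Str_P$ for the $\infty$-category of $\infty$-categories with a conservative functor to $P$. Barwick, Glasman and Haine \cite{BGH} identify it with an $\infty$-category of homotopy-coherent diagrams of links. Douteau \cite{Dou}, Haine \cite{Hai} and Waas \cite{Waa} relate such diagrams to stratified spaces. Horel \cite{Hor} proved that categories internal to simplicial sets model all $\infty$-categories. Kaledin \cite[\S 6.4]{Kal} uses simplicial posets as models for Segal spaces, with a one-sided fibrancy condition like ours, and constructs replacements satisfying it. The idea that ordered spaces suffice as models is thus not ours, and Proposition \ref{prop:surj} is a result of the same kind.

Our concern, as in \cite{Tet}, is with linked systems as geometry supplies them. We construct the quasi-category, and compute its functor spaces, without replacing the strata or the links. An $n$-simplex of our $\EX(\fS)$ is a sequence of singular cubes $\gamma_k\colon[0,1]^k\to\fS$, $0\le k\le n$, such that
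\[
\gamma_j(t_0,\dots,t_{j-1})\le\gamma_k(t_0,\dots,t_{k-1})\qquad\text{whenever $j<k$ and $t_j=0$.}
\]
For spans it is naturally equivalent to Tetik's construction (Proposition \ref{prop:shuffle}). Let $\LS$ be the $\infty$-category of linked spaces and strict maps, and $\LS_P$ that of linked spaces stratified over $P$.

\begin{theorem*}[\ref{thm:main}]
The EPC construction induces an equivalence
\[
\EX\colon\LS\xrightarrow{\ \sim\ }\Cinfty,
\]
and, for every poset $P$, an equivalence $\LS_P\simeq\Str_P$.
\end{theorem*}

No chain condition is imposed on $P$, and the first statement includes $\infty$-categories with non-invertible endomorphisms.

Next we consider \emph{linked smooth manifolds}. Here the strata are smooth manifolds, the links are closed submanifolds meeting like coordinate subspaces, and the $\pi_{pq}$ are smooth fibre bundles. The poset is countable with all $P_{\le r}$ finite; for instance, it is finite or $\NN$. For $C\in\Str_P$, an object $x\in C_p$ and $r>p$, the \emph{local link} $\mathrm{Lk}_r(x)$ is the space of morphisms from $x$ to the stratum $C_r$, with free target.

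\begin{theorem*}[\ref{thm:smooth}]
The EPC functor is fully faithful on linked smooth manifolds and smooth maps. An object $C\in\Str_P$ is the EPC of a linked smooth manifold over $P$ if and only if, for each $r$, the spaces $C_r$ and $\mathrm{Lk}_r(x)$ are equivalent to countable CW complexes of dimension bounded independently of $x$.

In that case the strata can be taken to be open subsets of Euclidean spaces, the links their intersections with coordinate hyperplanes, and the bundle maps coordinate projections.
\end{theorem*}

The description of the image is not in \cite{Tet} even in depth $1$. It is a stratified form of the open fibre smoothing theorem of Casson and Gottlieb \cite{CG}.

Finally, the iterated unzip of Ayala, Francis and Tanaka \cite{AFT} turns a conically smooth space (CSS) $X$ into a linked space $\fS_X$ whose strata are manifolds with corners.

\begin{theorem*}[\ref{thm:css}]
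For a CSS $X$ of any depth, $\EX(\fS_X)\simeq\Exit(X)$.
\end{theorem*}

The case of depth $1$ is \cite[\S 5]{Tet}. Fourel \cite{Fou} proved a comparison of a similar kind for Morse flow categories, whose spaces of objects are discrete. Our three theorems reduce conically smooth maps in any depth to ordinary maps of strata, as expected in \cite[\S 1.1]{Tet}; see Corollary \ref{cor:maps}.

\subsection{Counterexamples}

Three small examples explain our hypotheses. They also show how the depth-$1$ theorem must be read.

\begin{enumerate}
\item A condition such as CW homotopy type is needed already in depth $0$. Every function $\mathbb{Q}\to\{0,1\}$ defines a functor of singular complexes, but not every such function is continuous.
\item Functors need not cover maps of posets. The EPC of $\ast\leftarrow\emptyset\to\ast$ has four endofunctors, and only three cover a monotone map $[1]\to[1]$. For this reason the maps in $\LS$ carry no poset data. For spans with connected strata and non-empty link they are exactly the maps of \cite{Tet}.
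\item Condition (L2) cannot be dropped. Over $P=\{a<r>b\}$, let all strata and links of $\fS$ be points. Obtain $\fT$ by replacing $M_r$ with $[0,1]$ and the two links with its endpoints. Both present $P$, but there is no map $\fS\to\fT$ over $P$.
\end{enumerate}

The bundles constructed in Theorem \ref{thm:smooth} have non-compact fibres. That theorem therefore does not characterise the EPCs of CSSs, for which \cite[\S 6.2]{Tet} gives further obstructions.

\subsubsection*{Conventions}
A space is a simplicial set or a compactly generated weak Hausdorff space, except that Section \ref{sec:css} uses auxiliary non-Hausdorff spaces. Fibrations are Kan or Hurewicz fibrations, cofibrations are monomorphisms or closed Hurewicz cofibrations, and equivalences of spaces are weak homotopy equivalences. We write $\Delta[n]$ and $\Delta^n$ for the simplicial and topological simplices, $[K,E]$ for the simplicial set of maps between spaces, and $C^\simeq$ for the core of a quasi-category. Manifolds and CSSs are Hausdorff and second countable. The components of a manifold may have different, but bounded, dimensions.

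\section{Forests and cells}

This section defines linked spaces and decomposes their nerves into cells.

\begin{definition}
An \emph{ordered space} $\fS=(M,L)$ is either a simplicial set $M$ with a simplicial subset $L\subset M\times M$ that is a partial order in each degree, or a topological space $M$ with a closed partial order $L\subset M\times M$. The projections of $L$ are $\pi(x\le y)=x$ and $\iota(x\le y)=y$. The \emph{nerve} $\N\fS$ is the simplicial space with $\N_k\fS=\{x_0\le\dots\le x_k\}\subset M^{k+1}$.
\end{definition}

We regard posets as discrete ordered spaces, and spaces as trivially ordered. The $m$-simplices of $\Hom(\fS,\fT)$ are the order-preserving maps $\Delta[m]\times\fS\to\fT$, respectively $\Delta^m\times\fS\to\fT$. Mapping complexes of simplicial spaces are defined in the same way, and $\Hom(\fS,\fT)=\Hom(\N\fS,\N\fT)$.

The last face map $\N_k\fS\to\N_{k-1}\fS$ is a pullback of $\pi$. If $\pi$ is a fibration, the Segal squares of $\N\fS$ are therefore homotopy pullbacks.

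\begin{definition}
A simplicial ordered space is \emph{fibrant} if $M$ is a Kan complex, $\pi$ is a fibration, and the nerve is complete in the sense of Rezk \cite{Rez}. The last condition says that the diagonal is an equivalence from $M$ to the union of those components of $L$ that are invertible in the homotopy category. A topological ordered space $\fS$ is \emph{fibrant} if $\pi$ is a fibration and $\Sing\fS$ is fibrant.
\end{definition}

\begin{definition}
A simplicial ordered space is a \emph{forest} if
\begin{enumerate}
\item[(F1)] for each simplex $x$, the set $\{y\le x\}$ is a finite chain $x_0<\dots<x_h=x$;
\item[(F2)] $y\le s_ix$ implies that $y$ is in the image of $s_i$.
\end{enumerate}
We call $h$ the \emph{height} of $x$. A \emph{linked $\infty$-groupoid} is a fibrant forest.
\end{definition}

A \emph{stratification} of an ordered space over $P$ is a locally constant map $s\colon M\to P$ such that $x<y$ implies $s(x)<s(y)$.

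\begin{lemma}\label{lem:systems}
A linked system defines a stratified ordered space, which is fibrant if all $\pi_{pq}$ are fibrations and, in the simplicial case, all $M_p$ are Kan complexes. Simplicial linked systems over $P$ are the same as forests stratified over $P$.
\end{lemma}

\begin{proof}
Let $M=\coprod M_p$, and let $L$ be the union of the diagonal and the graphs of the $\pi_{pq}$. Condition (L1) gives transitivity, and (L1)--(L3) give (F1). Invertible arrows lie over identities of $P$, where $L$ is the diagonal, so completeness is automatic. If $s_ix\in L_{pq}$, then $x=d_is_ix\in L_{pq}$ and $\pi_{pq}s_ix=s_i\pi_{pq}x$, which gives (F2). Conversely, in a stratified forest a simplex of $M_q$ has at most one predecessor in $M_p$. This defines $L_{pq}$ and $\pi_{pq}$, and (F1) with transitivity gives (L1)--(L3).
\end{proof}

Let $F[h]=\N[h]$, a levelwise discrete simplicial space, and let $F[-1]=\emptyset$. We include $F[h-1]$ in $F[h]$ as the face omitting the last vertex.

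\begin{definition}\label{def:LS}
A \emph{cell of height $h\ge0$} is a map of simplicial spaces
\[
K\times F[h]\ \cup\ D\times F[h-1]\longrightarrow D\times F[h],
\]
where $K\to D$ is a cofibration, between spaces of CW homotopy type in the topological case. A map is \emph{cellular} if it is a transfinite composite of pushouts of cells, and $B$ is cellular if $\emptyset\to B$ is. A \emph{linked space} is a fibrant topological ordered space with cellular nerve.
\end{definition}

The next two results verify cellularity in all the cases we need.

\begin{lemma}\label{lem:cells}
If $\fA$ is a downward-closed simplicial subset of a forest $\fS$, then $\N\fA\to\N\fS$ is cellular. There is one cell, with $(D,K)=(\Delta[n],\partial\Delta[n])$ and height $h$, for each non-degenerate $n$-simplex of height $h$ outside $\fA$.
\end{lemma}

\begin{proof}
If $s_iy\le s_ix$, then $y\le x$. By (F2), every degeneracy operator $\sigma^*$ therefore maps the chain below $x$ bijectively to the chain below $\sigma^*x$.

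Well-order the non-degenerate simplices outside $\fA$, first by dimension and then by height. Adjoin them one at a time, each with its degeneracies. The proper faces of $x$ are present before $x$. So are its strict predecessors, since each is either degenerate or non-degenerate of smaller height. Thus every stage is a downward-closed simplicial subset.

Consider the step that adjoins an $n$-simplex $x$ with chain $x_0<\dots<x_h$. This chain defines a map from $\Delta[n]\times F[h]$ to the new nerve,
\[
(\theta,\alpha)\longmapsto(\theta^*x_{\alpha(0)}\le\dots\le\theta^*x_{\alpha(k)}).
\]
If $\theta$ is not surjective or $\alpha(k)<h$, the image lies in the old nerve. By the first paragraph and the Eilenberg--Zilber lemma, the remaining pairs correspond bijectively to the chains that end in $x$ or in a degeneracy of $x$. These are exactly the new chains, so the step is a pushout of the stated cell.
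\end{proof}

\begin{example}\label{ex:real}
The realisation $|\fA|$ of a linked $\infty$-groupoid is a linked space. Indeed, realisation preserves colimits and finite limits, and sends Kan fibrations to Hurewicz fibrations \cite[Theorem 4.5.25]{FP}. Completeness is preserved because $\N\fA\to\Sing\N|\fA|$ is a levelwise equivalence.
\end{example}

\begin{proposition}\label{prop:recognition}
A topological linked system in which all $\pi_{pq}$ are fibrations is a linked space in each of the following cases:
\begin{enumerate}
\item each $P_{\le r}$ is finite, the strata and links have CW homotopy type, and each $L_{pq}\subset M_q$ is a cofibration;
\item $P$ is arbitrary, the strata are CW complexes, the links are subcomplexes, and the $\pi_{pq}$ are cellular maps.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $s\{y\le x\}\subset P$ the \emph{type} of $x$. For a finite chain $I$ with maximum $r$, let $L_I\subset M_r$ be the set of points whose type contains $I$. The summand of $\N_k\fS$ over $p_0\le\dots\le p_k$ is $L_J$ with $J=\{p_0,\dots,p_k\}$.

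Suppose that $A\subset A'\subset M$ are closed and downward closed, and that $A'=A\cup_KD$ along a map $D\to L_I$. Suppose also that all points of $A'\smallsetminus A$ have type $I$ and have their strict predecessors in $A$. Then $L_J\cap A'$ equals $(L_J\cap A)\cup_KD$ if $J\subset I$ and $\max J=\max I$, and equals $L_J\cap A$ otherwise. Hence $\N A'$ is obtained from $\N A$ by a pushout of the form in Definition \ref{def:LS}, with $h=|I|-1$.

In case (2), filter $M$ by its cells, ordered by dimension and then by height. The type is constant on each open cell, and the strict predecessors of its points lie in earlier cells. So the observation applies.

In case (1), we first check that each $L_I\subset M_r$ is a cofibration of spaces of CW type. If $q$ is the second largest element of $I$, then $L_I=\pi_{qr}^{-1}(L_{I\smallsetminus r})$. The claim follows by induction, because fibrations pull cofibrations back to cofibrations \cite[Theorem 12]{Str1} and homotopy pullbacks preserve CW type \cite{Mil}.

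Let $K_I$ be the union of the $L_J$ with $J\supsetneq I$ and $\max J=r$. Any intersection of such $L_J$ is empty or again of this form. So $K_I\subset M_r$ is a cofibration by Lillig's union theorem \cite{Lil}, and then $K_I\subset L_I$ is one by \cite[Lemma 5]{Str2}. The same holds for partial unions, so $K_I$ is an iterated pushout along cofibrations and has CW type. Now well-order $P$ compatibly with its order. For each $r$ in turn, adjoin the finitely many $L_I$ with $\max I=r$ in order of decreasing $|I|$. The observation applies with $(D,K)=(L_I,K_I)$.
\end{proof}

Call a simplicial space $X$ \emph{$\pi$-fibrant} if $d_h\colon X_h\to X_{h-1}$ is a fibration for every $h\ge0$, where $X_{-1}=\ast$. Examples are nerves of fibrant ordered spaces and Reedy fibrant simplicial spaces.

\begin{lemma}\label{lem:invariance}
Let $X$ and $Y$ be $\pi$-fibrant.
\begin{enumerate}
\item If $A\to B$ is cellular, then $\Hom(B,X)\to\Hom(A,X)$ is a Kan fibration.
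\item If $B$ is cellular and $X\to Y$ is a levelwise equivalence, then $\Hom(B,X)\to\Hom(B,Y)$ is an equivalence of Kan complexes.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction along a cell is the map
\[
[D,X_h]\longrightarrow[K,X_h]\times_{[K,X_{h-1}]}[D,X_{h-1}].
\]
It is a Kan fibration of Kan complexes, which proves (1). Its target is a homotopy pullback, so a levelwise equivalence induces equivalences on both source and target. In the topological case this uses the CW type of $K$ and $D$. Now (2) follows by transfinite induction, since pullbacks along Kan fibrations and limits of continuous towers of Kan fibrations are homotopy limits.
\end{proof}

\section{Exit paths of ordered spaces}

We represent exit paths by a cosimplicial forest. It adapts the cubes of Cordier's homotopy-coherent nerve \cite{Cor} to a non-discrete space of objects.

\begin{construction}
Let $I$ be a finite non-empty linear order. An $m$-simplex of $U(I)$ is a sequence $S_0\supseteq\dots\supseteq S_m$ of non-empty subsets of $I$ with a common maximum. Put $S_\bullet\le T_\bullet$ if there is $j\in T_m$ with $S_a=T_a\cap I_{\le j}$ for all $a$. A monotone map $f$ acts by taking images. It preserves the order, because $f(T\cap I_{\le j})=f(T)_{\le f(j)}$ for $j\in T$. Write $U[n]=U([n])$.

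The forest $U[n]$ is a linked system over $[n]$. Its $k$-th stratum is the cube $\Delta[1]^k$, and its link $L_{jk}$ is the face on which all subsets contain $j$. There are two cosimplicial maps of ordered spaces,
\[
\max\colon U[n]\to[n],\qquad\min\colon U[n]\to\Delta[n].
\]
The second sends $S_\bullet$ to $(\min S_0\le\dots\le\min S_m)$, and its target is trivially ordered.
\end{construction}

\begin{definition}
For a simplicial ordered space $\fS$, let $\EX(\fS)_n$ be the set of order-preserving maps $U[n]\to\fS$. For a topological one, let $\EX(\fS)=\EX(\Sing\fS)$.
\end{definition}

Thus the vertices are the points of $M$, and an edge from $x$ to $y$ is a point $z\ge x$ with a path from $z$ to $y$. For a poset $P$, the simplicial set $\EX(P)$ is its nerve. We suppress $\Sing$ when no confusion can arise.

\begin{theorem}\label{thm:qcat}
If $\fS$ is fibrant, then $\EX(\fS)$ is a quasi-category.
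\end{theorem}

We use two results of Joyal and Tierney \cite[\S 4]{JT}. The \emph{first row} of a simplicial space $X$ is the simplicial set of vertices of the $X_n$.
\begin{enumerate}
\item[(JT1)] For a quasi-category $C$, the formula $\Gamma_nC=\Fun(\Delta[n],C)^\simeq$ defines a complete Segal space with first row $C$.
\item[(JT2)] The first row is a right Quillen equivalence from Rezk's model structure to Joyal's.
\end{enumerate}
In particular the first row of a complete Segal space is a quasi-category, and a map of complete Segal spaces is a levelwise equivalence if and only if it is an equivalence on first rows. So Theorem \ref{thm:qcat} follows from the next lemma.

\begin{lemma}\label{lem:W}
Let $\fS$ be fibrant and put $W_n=\Hom(U[n],\fS)$. Then $W$ is a complete Segal space with first row $\EX(\fS)$, and $\max^*\colon\N\fS\to W$ is a levelwise equivalence.
\end{lemma}

\begin{proof}
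For $I\subset[n]$, the $U(I)$ are downward closed in $U[n]$, and $U(I)\cap U(J)=U(I\cap J)$, where $U(\emptyset)=\emptyset$. Let $\partial U[n]$ be their union over all proper subsets. The $n$-th matching object of $W$ is then $\Hom(\partial U[n],\fS)$. By Lemmas \ref{lem:cells} and \ref{lem:invariance}, $W$ is Reedy fibrant.

The map $\max$ has the order-preserving section $e(k)=\{0,\dots,k\}$. The inclusions $e(\max S)\supseteq S$ define a homotopy $\Delta[1]\times U[n]\to U[n]$ from $e\circ\max$ to the identity. It preserves the order, since it commutes with cutting off at any $j\in S$. Hence $\max^*$ is a homotopy equivalence in each level. The Segal and completeness conditions pass from $\N\fS$ to $W$.
\end{proof}

\section{Morphism spaces and the box map}

We now generalise the constant exit loop map of \cite[\S 4]{Tet} and show that it recovers all strata and links.

\begin{construction}
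Precomposition with $\min$ gives a natural map $K\to\EX(K)$ for each trivially ordered simplicial set $K$. Since $\EX$ preserves products, we obtain maps $K\times\EX(\fS)\to\EX(K\times\fS)$. These make $\EX$ a simplicial functor:
\[
\Hom(\fS,\fT)\to\Fun(\EX(\fS),\EX(\fT)).
\]
If the source is a Kan complex, this map lands in the core. For fibrant $\fS$, restriction along the tautological simplex $\Delta[n]\to\EX(U[n])$ thus gives
\[
\theta\colon W_n\to\Fun(\EX(U[n]),\EX(\fS))^\simeq\to\Gamma_n\EX(\fS).
\]
The \emph{box map} is $\Box=\theta\circ\max^*\colon\N\fS\to\Gamma\EX(\fS)$. It is simplicially natural in $\fS$.
\end{construction}

\begin{proposition}\label{prop:box}
For fibrant $\fS$, the box map is a levelwise equivalence.
\end{proposition}

\begin{proof}
The map $\theta$ of complete Segal spaces is the identity on first rows. Apply (JT2) and Lemma \ref{lem:W}.
\end{proof}

Levels $0$ and $1$, together with the Segal condition, give the following.

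\begin{corollary}\label{cor:box}
Let $\fS=(M,L)$ be fibrant.
\begin{enumerate}
\item The core of $\EX(\fS)$ is equivalent to $M$, and $\Hom_{\EX(\fS)}(x,y)$ is the homotopy fibre of $\iota\colon\pi^{-1}(x)\to M$ at $y$.
\item A stratification of $\fS$ induces a conservative functor $\EX(\fS)\to P$. Its strata are equivalent to those of $\fS$, and $\mathrm{Lk}_r(x)\simeq\{y\in M_r: x\le y\}$.
\item A map of fibrant ordered spaces induces an equivalence of EPCs if and only if it is an equivalence on $M$ and on $L$, and then it is a levelwise equivalence of nerves.
\end{enumerate}
\end{corollary}

To compare with \cite{Tet}, let $D[n]\subset\Delta[n]\times[n]$ be the ordered subspace whose part over $k$ is the initial face $\Delta[k]$. Put $\EXsh(\fS)_n=\Hom(D[n],\fS)_0$. An $n$-simplex is a sequence of $k$-simplices $\gamma_k$ with $\gamma_j\le\gamma_k|_{0,\dots,j}$. For a span $M\leftarrow L\to N$, it is therefore a simplex of $M$, a simplex of $N$, or a pair $(\gamma,e)$ with $\gamma\in N_n$, $1\le e\le n$ and $\gamma|_{0,\dots,e-1}$ in $L$. This is Tetik's shuffle construction \cite[\S 3]{Tet}.

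\begin{proposition}\label{prop:shuffle}
For a linked $\infty$-groupoid $\fS$ over $[1]$, the maps $(\min,\max)\colon U[n]\to D[n]$ induce a simplicially natural equivalence $\kappa\colon\EXsh(\fS)\to\EX(\fS)$.
\end{proposition}

\begin{proof}
The source is a quasi-category by \cite[\S 3]{Tet}. Its enrichment comes from the projections $D[n]\to\Delta[n]$, so $\kappa$ is simplicially natural. The inclusions $D[n]\subset\Delta[n]\times[n]$ give a map $\Box'\colon\N\fS\to\Gamma\EXsh(\fS)$ with $\Gamma\kappa\circ\Box'=\Box$. In level $0$ it is an isomorphism. In level $1$ it is the disjoint union of the constant path maps of $M$ and $N$ and the constant exit loop map $L\to(M\downarrow N)$, which is an equivalence by \cite[\S 4]{Tet}. Hence $\Gamma\kappa$ is an equivalence in levels $0$ and $1$, and so in all levels.
\end{proof}

\begin{remark}
In depth $2$, $\EXsh(\fS)$ need not be a quasi-category. Let $M_0=M_1=L_{01}=\ast$ and $L_{12}=\{z\}\subset L_{02}=M_2$, where $M_2$ has a non-degenerate loop $\ell$ at $z$. Consider the horn $\Lambda^3_1$ with vertices in the strata $0,0,1,2$, whose face $013$ is given by $s_1\ell$ and whose other faces are given by constant simplices. A filler would be a $3$-simplex of $M_2$ with face $012$ in $\{z\}$ and edge $01$ equal to $\ell$. There is none.
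\end{remark}

\section{EPCs of CSSs of arbitrary depth}\label{sec:css}

We index the strata of a CSS by their dimensions. This does not change Lurie's quasi-category $\Exit(X)$ of stratified singular simplices \cite[\S A.6]{Lur}, which depends only on the components of the strata.

\begin{theorem}\label{thm:css}
Let $X$ be a CSS, or more generally a space with an unzipping $\fS_X\to X$ as defined below. Then $\fS_X$ is a linked space, and $\EX(\fS_X)\simeq\Exit(X)$ over $\NN$.
\end{theorem}

For an ordered space $\fZ$, let $C\fZ=\{\ast\}\amalg([0,\infty)\times\fZ)$. Its order consists of the relations $(t,z)\le(t,z')$ for $z\le z'$, and $\ast<(0,z)$. A map $\fZ\to Z$ to a trivially ordered space induces a map from $C\fZ$ to the open cone $C(Z)$.

\begin{definition}
An \emph{unzipping} of an $\NN$-stratified space $X$ is an $\NN$-stratified ordered space $\fS=(M,L)$ with a map $\beta\colon\fS\to X$ to the trivially ordered space $X$, subject to the following. Both $M$ and $X$ are Hausdorff and second countable. Each point of $X_i$ is the centre of a chart $V\cong\R^i\times C(Z)$ over which $\beta$ is isomorphic to
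\[
\R^i\times C\fZ\longrightarrow\R^i\times C(Z).
\]
Here $Z$ is compact with finitely many non-empty strata, $\fZ\to Z$ is an unzipping, and the index $j$ of $Z$ or $\fZ$ corresponds to the index $i+1+j$ in the chart. The recursion ends at $Z=\emptyset$.
\end{definition}

\begin{construction}
We use the following from \cite[\S 7.3]{AFT}. A CSS with corners can be unzipped along a closed stratum of its interior stratification, giving a CSS with corners over it. This operation commutes with open embeddings and with products by manifolds with corners, and at the vertex of $C(Z)$ it gives $[0,\infty)\times Z\to C(Z)$.

For a CSS $X$, put $X^0=X$. Let $X^{q+1}$ be the unzip of $X^q$ along its $q$-dimensional interior stratum $M_q$, which is closed because the lower ones have been removed. Order $\fS_X=\coprod M_q$ by putting $x\le y$ if $X^q\to X^p$ sends $y\in M_q$ to $x\in M_p$. Over a chart $\R^i\times C(Z)$, we have $X^q=\R^i\times C(Z)$ for $q\le i$, and $X^{i+1+j}=\R^i\times[0,\infty)\times Z^j$. So $\fS_X\to X$ is an unzipping.
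\end{construction}

The map $\beta$ does not preserve strata, since it collapses the links. We therefore compare $\fS$ and $X$ inside a third space, in the manner of McCord's comparison of posets with polyhedra \cite{McC}.

\begin{construction}
Let $Y(\fS)$ be the set $M$ with the topology of those open subsets of $M$ that are upward closed. It is stratified by $s$, and $\beta\colon Y(\fS)\to X$ is continuous. For a locally compact Hausdorff space $T$ we have
\begin{equation}\label{eq:Yprod}
Y(T\times\fS)=T\times Y(\fS).
\end{equation}
Indeed, if $O\subset T\times M$ is open and upward closed and $K\subset T$ is compact, then $\{y:K\times\{y\}\subset O\}$ is open and upward closed.

For $t\in\Delta^k$, let $m(t)$ be the largest $j$ with $t_j\neq0$. For an $\NN$-stratified space $T$ and $\mathbf p=(p_0\le\dots\le p_k)$, let $H_{\mathbf p}(T)$ be the space of maps $f\colon\Delta^k\to T$ with $f(t)$ in the stratum $p_{m(t)}$, in the compact-open topology. These spaces form a simplicial space $H(T)$, and $\Sing H(X)=\Gamma\Exit(X)$.
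\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:css}]
Write $\fS=\fS_X$ and $Y=Y(\fS)$. Induction through the charts shows the following. The map $\beta$ is proper. Each fibre $\beta^{-1}(x)$ has a least element $b(x)$, whose index is that of $x$. The ordered space $\fS$ is a linked system of topological manifolds with boundary, and the $\pi_{pq}$ are locally trivial. Manifolds are ANRs, so the links are cofibrations and Proposition \ref{prop:recognition}(1) shows that $\fS$ is a linked space.

The map $b\colon X\to Y$ is continuous, since $b^{-1}(O)=X\smallsetminus\beta(M\smallsetminus O)$ for upward-closed $O$. The map $\N_k\fS\times\Delta^k\to Y$, $(x_\bullet,t)\mapsto x_{m(t)}$, is also continuous, since the preimage of $O$ is $\bigcup_j\{x_j\in O\}\times\{m(t)\ge j\}$. We obtain maps
\begin{equation}\label{eq:zigzag}
\N_{\mathbf p}\fS\longrightarrow H_{\mathbf p}(Y)\longleftarrow H_{\mathbf p}(X)
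\end{equation}
compatible with all simplicial operators. It suffices to prove that they are equivalences. For then $\Gamma\EX(\fS)$ and $\Gamma\Exit(X)$ are levelwise equivalent over $\NN$ by Proposition \ref{prop:box}, and (JT2) applies. By induction we may assume the claim for the spaces $Z$ in the charts.

\emph{Reduction to a chart.} Evaluation at the initial vertex maps all three spaces to $X$. Let $T$ be $X$ or $Y$, and let $T_V$ be its part over an open set $V\subset X$. The inclusion of $H_{\mathbf p}(T_V)$ into the part of $H_{\mathbf p}(T)$ over $V$ is an equivalence. Indeed, shrinking $\Delta^k$ towards its initial vertex preserves both spaces and moves any compact family into the smaller one. Charts form a basis of $X$. By \cite[Theorem 6]{McC}, a map is an equivalence if it is one over each member of an open cover in which pairwise intersections are unions of members. So we may assume $X=\R^i\times C(Z)$. If $p_0<i$, all three spaces are empty.

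\emph{The case $p_0>i$.} Only the parts above the $i$-th stratum are involved. By \eqref{eq:Yprod}, these are
\[
\R^i\times[0,\infty)\times\fZ,\qquad\R^i\times[0,\infty)\times Y(\fZ),\qquad\R^i\times(0,\infty)\times Z.
\]
Projecting away the convex factors reduces \eqref{eq:zigzag} to the claim for $Z$.

\emph{The case $p_0=i$.} If $k=0$, all three spaces are $\R^i$. For $k\geq1$ we show that the face map $d_0$ is an equivalence on each of them, and conclude by induction on $k$. On the nerve, $d_0$ is a homeomorphism if $p_1=i$. Otherwise it is the product of $\{0\}\subset[0,\infty)$ with a fixed space.

Let $T$ be $X$ or $Y$, with centre $o=(0,\ast)$. For $\mu\in(0,1]$, let $\mu\cdot y$ scale the coordinates in $\R^i$ and $[0,\infty)$, and put $0\cdot y=o$. This defines a continuous map $[0,1]\times T\to T$. For $T=Y$, continuity at $\mu>0$ follows from \eqref{eq:Yprod}. At $\mu=0$ it follows from the case $T=X$, because by properness each neighbourhood of $o$ in $Y$ contains the preimage of a neighbourhood of $\beta(o)$.

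Write $\Delta^k$ as the cone on its face $d_0$, with coordinates $(u,w)$ and initial vertex $u=0$. Then $d_0$ has the section sending $g$ to $(u,w)\mapsto u\cdot g(w)$. For $\lambda\in[0,1]$ put
\[
f_\lambda(u,w)=\mu\cdot f(u/\mu,w),\qquad\mu=\max(u,\lambda),
\]
with value $o$ when $\mu=0$. This preserves strata, and it is continuous at $\mu=0$ by compactness of $\Delta^k$. It deforms $f=f_1$ to the section applied to $d_0f$. Hence $d_0$ is a homotopy equivalence.
\end{proof}

\section{Functoriality}

By Lemmas \ref{lem:cells} and \ref{lem:invariance}, linked $\infty$-groupoids and linked spaces form Kan-enriched categories. Let $\LG$ and $\LS$ be their homotopy-coherent nerves. Define $\LG_P$ and $\LS_P$ in the same way from stratified objects and maps over $P$. We model $\Cinfty$ by quasi-categories with the mapping complexes $\Fun(C,D)^\simeq$, and $\Str_P$ by their versions over $P$.

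\begin{theorem}\label{thm:main}
The simplicial functor $\EX$ induces equivalences
\[
\LG\xrightarrow{\ \sim\ }\Cinfty\xleftarrow{\ \sim\ }\LS
\]
and, for every poset $P$, equivalences $\LG_P\xrightarrow{\sim}\Str_P\xleftarrow{\sim}\LS_P$.
\end{theorem}

We prove the simplicial statements first and deduce the topological ones.

\subsection{Fully-faithfulness}

\begin{lemma}\label{lem:universal}
For a fibrant simplicial ordered space $\fS$ and a quasi-category $D$, the map
\[
\Fun(\EX(\fS),D)^\simeq\to\Hom(\N\fS,\Gamma D),\qquad g\mapsto\Gamma g\circ\Box,
\]
is an equivalence.
\end{lemma}

\begin{proof}
Put $C=\EX(\fS)$, and let $C^\delta$ be $C$ viewed as a levelwise discrete simplicial space. The counit $C^\delta\to\Gamma C$ is a weak equivalence in Rezk's model structure by (JT2). So restriction
\[
\Hom(\Gamma C,\Gamma D)\to\Hom(C^\delta,\Gamma D)=\Fun(C,D)^\simeq
\]
is an equivalence. The map $g\mapsto\Gamma g$ is a section of it, hence also an equivalence. Precomposition with $\Box$ is an equivalence by Proposition \ref{prop:box}, since $\Gamma D$ is Reedy fibrant.
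\end{proof}

\begin{proposition}\label{prop:ff}
If $\fS$ is a linked $\infty$-groupoid and $\fT$ is a fibrant simplicial ordered space, then $\Hom(\fS,\fT)\to\Fun(\EX(\fS),\EX(\fT))^\simeq$ is an equivalence.
\end{proposition}

\begin{proof}
By naturality of $\Box$, the composite with the equivalence of Lemma \ref{lem:universal} is
\[
\Box_*\colon\Hom(\N\fS,\N\fT)\to\Hom(\N\fS,\Gamma\EX(\fT)).
\]
Here $\N\fS$ is cellular, and $\Box$ is a levelwise equivalence of $\pi$-fibrant objects. Apply Lemma \ref{lem:invariance}(2).
\end{proof}

\subsection{Essential surjectivity}

\begin{proposition}\label{prop:surj}
Every quasi-category $C$ is equivalent to $\EX(\fA)$ for a linked $\infty$-groupoid $\fA$. Given a conservative functor $C\to P$, one can take $\fA$ stratified over $P$ and the equivalence over $P$.
\end{proposition}

\begin{proof}
Put $X=\Gamma C$. We construct a forest $\fA=(M,L)$ and a map $f\colon\N\fA\to X$ such that
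\begin{equation}\label{eq:two}
M\to X_0\qquad\text{and}\qquad(\pi,f)\colon L\to M\times_{X_0}X_1
\end{equation}
are trivial fibrations. Given any forest with a map $f$, we first solve one lifting problem against $\partial\Delta[n]\subset\Delta[n]$ by enlarging the forest.

For the first map, attach an $n$-simplex to $M$ along the given boundary and add no strict relations. This attaches a cell of height $0$, over which $f$ extends by the given simplex of $X_0$.

A problem for the second map consists of $y\in M_n$, a map $c\colon\partial\Delta[n]\to M$ with $y|_{\partial\Delta[n]}\le c$, and a compatible $n$-simplex $e$ of $X_1$. Attach an $n$-simplex $x$ along $c$. For each surjection $\sigma$, declare the strict predecessors of $\sigma^*x$ to be the $z\le\sigma^*y$. Then $\theta^*y\le\theta^*x$ for every operator $\theta$: by definition if $\theta$ is surjective, and by the assumption on $c$ otherwise. So the order is simplicial. Conditions (F1) and (F2) for the new simplices follow from those for the $\sigma^*y$, and $M$ is downward closed in the enlarged forest.

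By Lemma \ref{lem:cells}, the nerve acquires one cell, of some height $h\ge1$. To extend $f$ with $f(y\le x)=e$, we must lift an $n$-simplex, with prescribed boundary, along
\[
X_h\to X_{h-1}\times_{X_0}X_1.
\]
This is possible, because the map is a trivial fibration for a Segal space.

Start from the empty forest, solve all problems at once, and repeat $\omega$ times. The union is a forest for which the maps \eqref{eq:two} are trivial fibrations. Hence $M$ is Kan, $\pi$ is a fibration, and $f$ is an equivalence in levels $0$ and $1$. By the Segal condition it is a levelwise equivalence, so $\N\fA$ is complete. Lemma \ref{lem:universal} gives $g\colon\EX(\fA)\to C$ with $\Gamma g\circ\Box$ homotopic to $f$, and $g$ is an equivalence by (JT2).

Over $P$, solve only those problems of the second kind in which $e$ lies over a strict inequality. Then $M\to X_0\to P$ is a stratification, and the second map in \eqref{eq:two} is a trivial fibration over each $p<q$. Over the identities of $P$, the relation $L$ is the diagonal. There $L\to X_1$ is an equivalence, since $X$ is complete and $C\to P$ is conservative. The rest of the argument is unchanged, and $g$ lies over $P$ because it does so on objects.
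\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:ff} and \ref{prop:surj} give $\LG\simeq\Cinfty$. Essential surjectivity for $\LS$ follows from Example \ref{ex:real} and Corollary \ref{cor:box}(3).

Let $\fS$ and $\fT$ be linked spaces. The same two propositions give a linked $\infty$-groupoid $\fA$ and a map $\fA\to\Sing\fS$ inducing an equivalence of EPCs. Its adjoint $g\colon|\fA|\to\fS$ is a levelwise equivalence on nerves. By Lemma \ref{lem:invariance}(2), composition with $g$ is an equivalence on maps out of any linked space, in particular out of $|\fA|$ and $\fS$. So $g$ has an order-preserving homotopy inverse. In the commutative square
\[
\begin{array}{ccc}
\Hom(\fS,\fT)&\longrightarrow&\Fun(\EX(\fS),\EX(\fT))^\simeq\\
\big\downarrow&&\big\downarrow\\
\Hom(\fA,\Sing\fT)&\longrightarrow&\Fun(\EX(\fA),\EX(\fT))^\simeq
\end{array}
\]
both vertical maps are therefore equivalences. The bottom map is one by Proposition \ref{prop:ff}, so the top map is one too.

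For stratified objects, the maps over $P$ form unions of components on both sides, and $f$ lies over $P$ if and only if $\EX(f)$ does. This gives fully-faithfulness over $P$. Essential surjectivity is the second part of Proposition \ref{prop:surj}.
\end{proof}

\section{Linked smooth manifolds}

In this section $P$ is countable and every $P_{\le r}$ is finite. Such a poset has a monotone injection into $\NN$. Inserting empty strata and links, we may assume $P=\NN$ in the proofs.

\begin{definition}
A \emph{linked smooth manifold} is a linked system of smooth manifolds without boundary in which the links are closed submanifolds and the $\pi_{pq}$ are smooth fibre bundles. We require that every point be the origin of a chart in which all links through it are coordinate subspaces.
\end{definition}

For $P=[1]$ the last condition is automatic, and we recover the notion of \cite{Tet}. Linked smooth manifolds are linked spaces by Proposition \ref{prop:recognition}(1). Let $\Hom^\infty(\fS,\fT)\subset\Hom(\fS,\fT)$ consist of the smooth maps $\Delta^m\times\fS\to\fT$. Lemma \ref{lem:approx} shows that these are Kan complexes, and we write $\LM$ for the resulting $\infty$-category.

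\begin{theorem}\label{thm:smooth}
The functor $\EX\colon\LM\to\Cinfty$ is fully faithful. For $C\in\Str_P$, the following are equivalent.
\begin{enumerate}
\item $C$ is equivalent over $P$ to the EPC of a linked smooth manifold.
\item For each $r$ there is $d_r$ such that $C_r$ and all $\mathrm{Lk}_r(x)$ are equivalent to countable CW complexes of dimension at most $d_r$.
\item Statement \textup{(1)} holds with each stratum open in a Euclidean space, each link its intersection with a coordinate hyperplane, and each $\pi_{pq}$ the restriction of a coordinate projection.
\end{enumerate}
\end{theorem}

Both parts are proved by induction over pairs $(r,p)$: the index $r$ increases, and for fixed $r$ the index $p$ decreases from $r-1$ to $-1$. The step $p=-1$ treats the stratum itself, with the convention $M_{-1}=\ast$ and $L_{-1,r}=M_r$.

\subsection{Smooth approximation}

\begin{lemma}\label{lem:approx}
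The inclusion $\Hom^\infty(\fS,\fT)\subset\Hom(\fS,\fT)$ is an equivalence of Kan complexes.
\end{lemma}

\begin{proof}
Write $\fT=(M',L')$. Let $K\subset\Delta^m$ be a union of faces, and let $f\colon\Delta^m\times\fS\to\fT$ be smooth over each of them. We deform $f$ to a smooth map, relative to $K$ and through order-preserving maps. The cases in which $K$ is a horn or the boundary give the lemma.

At the step $(r,p)$ we define the homotopy $f_t$ on $\Delta^m\times L_{pr}$. It is already given on the lower strata and on
\[
A=K\times L_{pr}\ \cup\ \bigcup_{p<q<r}\Delta^m\times(L_{pr}\cap L_{qr}).
\]
Locally $A$ is a finite union of coordinate subspaces, so its inclusion is a cofibration. Suppose $p\ge0$. On $L_{pr}\cap L_{qr}$ we have $f_t\pi_{pr}\le f_t\pi_{qr}\le f_t$. So on $A$, the pair $(f_t\pi_{pr},f_t)$ lifts $f_t\pi_{pr}$ along the bundle $\pi\colon L'\to M'$. Extend this lift over $\Delta^m\times L_{pr}$, starting from $f$. Its final value is a continuous section of a smooth bundle, namely the pullback of $L'$ along the smooth map $f_1\pi_{pr}$. The section is smooth on each of the submanifolds that make up $A$.

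Its restriction to $A$ has local smooth extensions. Indeed, in local coordinates it is a vector-valued function $g$ on a union of coordinate subspaces, with coordinate projections $\rho_1,\dots,\rho_l$. An extension is
\[
\sum_{\emptyset\neq S\subset\{1,\dots,l\}}(-1)^{|S|+1}\,g\circ\prod_{j\in S}\rho_j.
\]
By smooth approximation of sections \cite[\S 6.7]{Ste}, the section is homotopic relative to $A$, through sections, to a smooth one. (Embed the bundle in a trivial vector bundle, patch local approximations by a partition of unity, and retract a fibrewise tubular neighbourhood.) For $p=-1$ use $M'\to\ast$ in place of $L'\to M'$.

To fit the steps together, carry out the smoothing of the $\nu$-th step during the interval $[1-2^{-\nu},1-2^{-\nu-1}]$ and keep the result fixed afterwards. All earlier homotopies are stationary by then. Each stratum is finished after finitely many steps, so we obtain the required homotopy.
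\end{proof}

\subsection{Thickenings}

Let $B$ be an open subset of a product of finitely many lines and closed half-lines, and let $E\to B$ be a fibration.

\begin{definition}
A \emph{thickening} of $E$ is an open subset $O\subset B\times H$, where $H=[0,\infty)^a\times\R^n$, with a map $f\colon O\to E$ over $B$ that is an equivalence on every fibre.
\end{definition}

\begin{lemma}\label{lem:lift}
A thickening $f\colon O\to E$ is an equivalence. Every map from a CW complex to $E$ lifts along $f$ up to a homotopy over $B$. Any two thickenings of $E$ are homotopy equivalent over $B$.
\end{lemma}

\begin{proof}
We use Weiss's lemma that a Serre microfibration with weakly contractible fibres is a trivial Serre fibration \cite[Lemma 2.2]{Wei}; compare \cite{Rap}. Let $\widetilde O$ be the space of pairs $(x,\omega)$, where $\omega$ is a path in a fibre of $E$ ending at $f(x)$. It deformation retracts onto $O$. Evaluation at $\omega(0)$ factors as
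\[
\widetilde O\to E\times_BO\to E.
\]
The first map is a fibration. The second is a microfibration, as its source is open in $E\times H$. The fibres of the composite are the homotopy fibres of the maps $O_b\to E_b$. So the composite is a trivial Serre fibration, which proves the first two claims.

Thickenings are triangulable. Given a second one $O'$, we thus obtain $g\colon O\to O'$ and $g'\colon O'\to O$ with $fg'g\simeq f$ over $B$. Then $g'g$ and $\id$ both underlie lifts of $f$ to $\widetilde O$. Any two such lifts are homotopic over $E$, so $g'g\simeq\id$ over $B$. Likewise $gg'\simeq\id$.
\end{proof}

\begin{construction}[open mapping cylinder]\label{con:cyl}
Let $O_1\subset B\times\R^a$ be open, with a map $f_1\colon O_1\to E$ over $B$. Let $f_2\colon O_2\to E$ be a thickening with $O_2\subset B\times\R^c$. Choose $g\colon O_1\to O_2$ over $B$ with $f_2g\simeq f_1$ over $B$. Let $T\subset O_1\times_BO_2$ be an open neighbourhood of the graph of $g$ whose fibres over $O_1$ are balls of continuously varying radius, centred on the graph. Contracting these balls gives a homotopy $G_u\colon T\to E$ over $B$, for $u\in[1,2]$, from $f_1\mathrm{pr}_1$ to $f_2\mathrm{pr}_2$.

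In $B\times\R^a\times\R^c\times[0,\infty)$, with the evident reordering of factors, let $Q$ be the union of the open sets
\[
Q_1=O_1\times\R^c\times[0,1),\qquad Q_T=T\times[0,\infty),\qquad Q_2=\R^a\times O_2\times(2,\infty).
\]
Define $f\colon Q\to E$ by $f_1$ for $u\le1$, by $G_u$ for $1\le u\le2$, and by $f_2$ for $u\ge2$, where $u$ is the last coordinate.

Then $Q$ is a thickening. Indeed, over each point of $B$ the inclusions $Q_1\cap Q_T\subset Q_1$ and $Q_T\cap Q_2\subset Q_T$ are equivalences, and $Q_1\cap Q_2=\emptyset$. A union of two open sets is a homotopy pushout, so $Q_2\subset Q$ is an equivalence on fibres. Moreover, if $f_1$ is a thickening, then so is every slice $u=\mathrm{const}$, since each is $O_1\times\R^c$, $T$ or $\R^a\times O_2$.
\end{construction}

\begin{lemma}\label{lem:thick}
Suppose the fibres of $E$ are equivalent to countable CW complexes of dimension at most $d$. Let $H=[0,\infty)^a\times\R^n$, let $A\subset B\times\partial H$ be open, and let $f_1\colon A\to E$ be a map over $B$. Then for some $c$ there is a thickening $O\subset B\times H\times\R^c$ whose part over $\partial H$ is $A\times\R^c$, with the map induced by $f_1$.
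\end{lemma}

\begin{proof}
We first find a thickening inside some $B\times\R^c$. Each fibre is equivalent to a countable simplicial complex of dimension at most $d$. The telescope of an exhaustion by finite subcomplexes is locally finite, so it has an open regular neighbourhood $V\subset\R^{2d+3}$. Let $B'\subset B$ be open and contractible, with $b\in B'$. Lifting a contraction turns an equivalence $V\to E_b$ into a thickening $B'\times V$ over $B'$.

Triangulate $B$. For fixed $j$, the open stars of the barycentres of the $j$-simplices in the barycentric subdivision are disjoint. So finitely many open sets, each admitting a thickening, cover $B$. It remains to combine thickenings $O_1\subset B_1\times\R^{c_1}$ and $O_2\subset B_2\times\R^{c_2}$ over open sets $B_1,B_2$. Form $Q$ over $B_1\cap B_2$ by Construction \ref{con:cyl}. Choose a continuous $u\colon B_1\cup B_2\to[0,3]$ equal to $0$ outside $B_2$ and to $3$ outside $B_1$. Use $O_1\times\R^{c_2}$ where $u<1$, use $\R^{c_1}\times O_2$ where $u>2$, and use the slice of $Q$ at $u(b)$ over $b\in B_1\cap B_2$. These agree on overlaps and define a thickening over $B_1\cup B_2$.

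If $a=0$, multiply the resulting thickening by $H$. Otherwise $\partial H$ is homeomorphic to a Euclidean space and $H\cong\partial H\times[0,\infty)$. Construction \ref{con:cyl} with $O_1=A$ then gives $O$.
\end{proof}

The next lemma turns thickenings into bundles. It is a fibrewise form of Mazur's stable equivalence theorem \cite{Maz}, and we follow his method; see also \cite{CG,Mei}.

\begin{lemma}\label{lem:mazur}
Let $B$ be open in a Euclidean space. If open subsets $O,O'\subset B\times\R^n$ are homotopy equivalent over $B$, then $O\times\R^{3n}$ and $O'\times\R^{3n}$ are diffeomorphic over $B$. In particular, if $O$ is a thickening, then $O\times\R^{3n}\to B$ is a smooth fibre bundle.
\end{lemma}

\begin{proof}
All maps and homotopies are over $B$ and may be taken smooth. We omit the coordinate in $B$ and write $\sim$ for isotopy through open embeddings. For a map $h\colon W\to W'$ of open subsets of $B\times\R^m$, put
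\[
e_h\colon W\times\R^m\to W'\times\R^m,\qquad e_h(x,v)=(h(x)+w,x),\qquad w=\epsilon(x)\phi(v).
\]
Here $\phi$ is a diffeomorphism onto the open unit ball, and $\epsilon>0$ is so small that the $\epsilon(x)$-ball about $h(x)$ lies in $W'$. This is an open embedding whose isotopy class depends only on the homotopy class of $h$.

We use the uniqueness of tubular neighbourhoods in the following form. Two families of open embeddings of $\R^m$, parametrised by $x$ and agreeing at $0$, are isotopic up to a family of linear automorphisms. One shrinks the first image into the second and then linearises.

\emph{Claim: if $d\colon W\to W$ is an open embedding homotopic to the identity, then $d\times\id_{\R^m}$ is isotopic to a diffeomorphism.} Let $\tau(y,z)=(y,y-z)$. Then $\tau e_{\id}(x,v)=(x+w,w)$. The maps $(x+tw,w)$ give an isotopy to $(x,w)$, which is isotopic to a diffeomorphism. Hence $e_d\sim e_{\id}\sim\delta$ for a diffeomorphism $\delta$. On the other hand, $(d\times\id)e_{\id}(x,v)=(d(x+w),x)$. This map is isotopic to $e_d\Lambda$ for a family $\Lambda$ of linear automorphisms. So $d\times\id\sim\delta\Lambda\delta^{-1}$, as claimed.

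By isotopy extension, $d\times\id$ agrees on any given compact set with a diffeomorphism. This diffeomorphism is over $B$, since the vector field that one cuts off is vertical.

Let $g\colon O\to O'$ and $g'$ be homotopy inverses. Form the union $V_\infty$ of the sequence
\[
O\times\R^{3n}\xrightarrow{e_g\times\id}O'\times\R^{3n}\xrightarrow{e_{g'}\times\id}O\times\R^{3n}\longrightarrow\cdots,
\]
and let $V_0\subset V_1\subset\cdots$ be the copies of $O\times\R^{3n}$. Apply the claim to $d=e_{g'}e_g$, with $m=2n$. It shows that each inclusion $V_i\subset V_{i+1}$ agrees with a diffeomorphism on any compact set. Choose compact sets $C_i$ exhausting $V_0$, and compact sets $C_i'\subset V_i$ whose interiors exhaust $V_\infty$. Starting with $\psi_0=\id$, choose diffeomorphisms $\psi_{i+1}\colon V_{i+1}\to V_0$ that agree with $\psi_i$ on $\bigcup_{j\le i}(C_j'\cup\psi_j^{-1}C_j)$. Their limit is a bijective local diffeomorphism $V_\infty\to O\times\R^{3n}$. By symmetry, $V_\infty\cong O'\times\R^{3n}$ as well.

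For the last assertion, let $B'\subset B$ be a ball about $b$. As in the proof of Lemma \ref{lem:thick}, $B'\times O_b$ is a thickening over $B'$. It is homotopy equivalent to $O|_{B'}$ over $B'$ by Lemma \ref{lem:lift}, and the first assertion gives a local trivialisation.
\end{proof}

\subsection{The essential image}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Fully-faithfulness follows from Lemma \ref{lem:approx} and Theorem \ref{thm:main}. Clearly (3) implies (1). By Corollary \ref{cor:box}(2), (1) implies (2) with $d_r=\dim M_r$.

Assume (2). By Theorem \ref{thm:main}, $C\simeq\EX(\fT)$ for a stratified linked space $\fT$, with strata $T_r$. We construct a linked smooth manifold as in (3), with a map to $\fT$ that is an equivalence on strata and links. Corollary \ref{cor:box}(3) then finishes the proof.

\emph{Step 1: a model with corners.} We choose integers $0=n_{-1}\le n_0\le n_1\le\cdots$, open sets
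\[
M_r\subset V_r=[0,\infty)^r\times\R^{n_r},
\]
and maps $f\colon M_r\to T_r$. Write $(t_0,\dots,t_{r-1},v)$ for the coordinates. Let $\pi_{pr}\colon V_r\to V_p$ retain $t_0,\dots,t_{p-1}$ and the first $n_p$ entries of $v$. Let $V_{pr}=\{t_p=0\}\subset V_r$ and $L_{pr}=M_r\cap V_{pr}$, with $V_{-1}=\ast$ and $V_{-1,r}=V_r$. Then
\[
V_{pr}=V_p\times H,\qquad V_{pr}\cap\bigcup_{p<q<r}V_{qr}=V_p\times\partial H,
\]
where $H=[0,\infty)^{r-p-1}\times\R^{n_r-n_p}$. Put $E_{pr}=\{(b,y)\in M_p\times T_r:f(b)\le y\}$ and $E_{-1,r}=T_r$. By (2), the fibration $E_{pr}\to M_p$ satisfies the hypothesis of Lemma \ref{lem:thick}. For $-1\le p<r$ we require:
\begin{equation}\label{eq:goal}
\pi_{pr}(L_{pr})\subset M_p,\quad\text{and $(\pi_{pr},f)$ makes $L_{pr}$ a thickening of $E_{pr}$.}
\end{equation}

Suppose the strata below $r$ are constructed, and start with $n_r=n_{r-1}$. Before the step $(r,p)$ we have an open subset $D$ of $\bigcup_{p<q<r}V_{qr}$ and a map $f\colon D\to T_r$, such that the sets $L_{qr}=D\cap V_{qr}$ satisfy \eqref{eq:goal}. Put $A=D\cap V_{pr}$. If $p\geq0$ and $x\in A\cap V_{qr}$, then $\pi_{qr}x\in L_{pq}$. Hence $\pi_{pr}x\in M_p$ and
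\[
f(\pi_{pr}x)\le f(\pi_{qr}x)\le f(x).
\]
So $A$ is open in $M_p\times\partial H$ and maps to $E_{pr}$ over $M_p$. For $p=-1$ this is automatic.

Lemma \ref{lem:thick} gives a thickening $O\subset M_p\times H\times\R^c$ extending $A\times\R^c$. Increase $n_r$ by $c$ and replace $D$ with $(D\times\R^c)\cup O$. This is open in $\bigcup_{p\le q<r}V_{qr}$, because it meets each of these closed faces in an open set. The earlier $L_{qr}$ are only multiplied by $\R^c$, so they still satisfy \eqref{eq:goal}. After the step $p=-1$ we put $M_r=D$.

\emph{Step 2: removing the corners.} Let $\rho\colon\R^r\times\R^{n_r}\to V_r$ replace each $t_j$ with $\max(t_j,0)$. Put $\widehat M_r=\rho^{-1}(M_r)$ and $\widehat L_{pr}=\widehat M_r\cap\{t_p=0\}$. Since $\rho$ commutes with the coordinate projections, these send $\widehat L_{pr}$ into $\widehat M_p$. Condition (L1) holds because $\pi_{qr}$ retains $t_p$ for $p<q$. We obtain a linked system with an order-preserving map $f\rho$ to $\fT$.

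The space $\widehat M_r$ deformation retracts onto $M_r$, and the fibre of $\widehat L_{pr}$ over $b$ deformation retracts onto the fibre of $L_{pr}$ over $\rho(b)$. So $\widehat L_{pr}$ is a thickening of $\rho^*E_{pr}$. The latter is the pullback of the corresponding link of $\fT$ along the equivalence $\widehat M_p\to T_p$. By Lemma \ref{lem:lift}, $f\rho$ is an equivalence on all strata and links.

\emph{Step 3: local triviality.} Choose $k_0\le k_1\le\cdots$ with $k_r-k_{r-1}\ge3(r+n_r)$. Multiply $\widehat M_r$ and its links by $\R^{k_r}$, and let $\pi_{pr}$ retain the first $k_p$ of the new coordinates. The new $\pi_{pr}$ is the product of $\id_{\R^{k_p}}$ with
\[
\widehat L_{pr}\times\R^{k_r-k_p}\to\widehat M_p,
\]
which is a smooth fibre bundle by Lemma \ref{lem:mazur}. The homotopy types of strata and links are unchanged, and we have obtained (3).
\end{proof}

\begin{example}
Attach an edge to the $\infty$-groupoid $S^2$ at its source. The result is a finite $\infty$-category over $[1]$ with local link $\Omega S^2$. Since this space has homology in every degree, no linked smooth manifold over $[1]$ has this EPC. Finiteness of an $\infty$-category thus does not imply condition (2); compare Volpe \cite[Remark 2.14]{Vol}.
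\end{example}

\begin{corollary}\label{cor:maps}
Let $X$ and $X'$ be CSSs of any depth. Then $\fS_X$ and $\fS_{X'}$ are equivalent in $\LS$ to linked smooth manifolds $\mathfrak M$ and $\mathfrak M'$, and the space of conically smooth maps satisfies
\[
\Hom_{\mathbf{S}\mathrm{trat}^{\mathrm{cs}}}(X,X')\simeq\Hom(\fS_X,\fS_{X'})\simeq\Hom^\infty(\mathfrak M,\mathfrak M').
\]
\end{corollary}

\begin{proof}
The $r$-th stratum of $\fS_X$ and the fibres of the $\pi_{pr}$ are manifolds with corners of dimension at most $r$. So Theorems \ref{thm:smooth} and \ref{thm:main} provide $\mathfrak M$, and likewise $\mathfrak M'$. All three spaces are equivalent to $\Fun(\Exit(X),\Exit(X'))^\simeq$. For the first this is the fully-faithfulness theorem of Ayala, Francis and Rozenblyum \cite[Theorem 4.2.8]{AFR}. For the others it follows from Theorems \ref{thm:css}, \ref{thm:main} and \ref{thm:smooth}.
\end{proof}

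\end{document}
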